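# The Price of Conditioning in Randomization Tests Under General Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** When units interfere, a null hypothesis on spillovers determines only some of the missing potential outcomes. The biclique test of Puelz, Basse, Feller and Toulis recovers an exact test by conditioning on units and assignments for which the null is sharp. Conditioning discards data, and existing power results for this test require independent or equicorrelated reference statistics. In this paper, we determine the worst-case loss of power from conditioning, up to absolute constants. Suppose that each unit is non-imputable with probability at most $\varepsilon$, and that outcomes under the alternative are a mixture of $K$ product distributions. For every design and exposure mapping, we give an exact level-$\alpha$ biclique test whose power is within a constant multiple of $\{\varepsilon\log(K/\alpha)/\alpha\}^{1/3}$ of the power of the best valid test of any kind. The test requires no biclique search. We also prove a matching lower bound for all conditional randomization tests, for every $\varepsilon$, every $K$ and every $\alpha\le 1/2$.

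## 1. Introduction

A randomization test compares the observed assignment with assignments that could have occurred. Under interference, a hypothesis such as "no spillovers on untreated units" does not say what every outcome would have been under those assignments. Conditional randomization tests therefore restrict the comparison to focal units and assignments for which it does (Aronow, 2012; Athey et al., 2018; Basse et al., 2019).

Puelz et al. (2022) identified these restrictions with the bicliques of a null exposure graph. Their Theorem 2 shows that any biclique decomposition gives a valid test. Their Theorem 3 bounds the power on a biclique with $m$ assignments, up to an error $O(m^{-1/2+\delta})$. It assumes that the $m$ values of the statistic are independent, that their law lies in a scale family, and that the effect shifts this law. The authors note that these conditions cannot hold exactly in the randomization framework. They also leave open how much is lost by conditioning, and how to choose bicliques that minimize the loss.

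In this paper, we answer both questions in the worst case. We condition on a short random list of assignments and on all units that are imputable throughout the list. The resulting test is exact, and it loses at most order

$$\eta=\min\Big\{1,\Big(\frac{\varepsilon\log(K/\alpha)}{\alpha}\Big)^{1/3}\Big\}\tag{1}$$

in power. No conditional test can guarantee a smaller order.

The result improves on earlier guarantees in three ways. First, it makes no assumption on the randomization distribution, the form of the effect, or the design beyond the value of $\varepsilon$. Second, the benchmark is the best valid test on the whole experiment, so the cost of discarding units is included. Third, the biclique is found in linear time.

Section 2 gives the setup, and Section 3 presents the test. Section 4 gives the main results on power, and Section 5 extends them to composite alternatives. The Appendix contains the main proofs.

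## 2. Problem setup

### 2.1. Setup and notation

There are $N$ units. The assignment $Z^{\rm obs}$ is drawn from a known design $P$ with support $\mathbb Z\subseteq\{0,1\}^N$, and we observe $Y^{\rm obs}=Y(Z^{\rm obs})\in\mathbb R^N$. Given exposure mappings $f_i$ and a set of exposures $\mathcal F$, call the units in $S(z)=\{i:f_i(z)\in\mathcal F\}$ *imputable* under $z$. The null hypothesis is

$$H_0^{\mathcal F}:\quad Y_i(z)=Y_i(z')\quad\text{whenever } i\in S(z)\cap S(z').$$

The null exposure graph joins $i$ to $z$ when $i\in S(z)$. A *biclique* is a pair $(U,\mathcal Z)$ with $U\subseteq S(z)$ for all $z\in\mathcal Z$.

**Definition 1 (Density).** An experiment is *$\varepsilon$-dense* if $P\{z:i\notin S(z)\}\le\varepsilon$ for every unit $i$.

**Example 1 (Clustered interference).** Clusters have $n$ units each. Half of the clusters are selected, and one random unit in each selected cluster is treated. For the null of no spillovers on untreated units, $\varepsilon=1/(2n)$. For the same null on any network, $\varepsilon$ is the largest individual treatment probability.

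### 2.2. Alternatives

An alternative $Q=(Q_z)$ specifies the law $Q_z$ of $Y^{\rm obs}$ given $Z^{\rm obs}=z$.

**Definition 2 (Order).** An alternative has *order $K$* if, for each $z$, the imputable outcomes have a law of the form $\sum_{k=1}^K\pi_{zk}\bigotimes_{i\in S(z)}Q_{zk,i}$.

The unit-level laws $Q_{zk,i}$ are arbitrary and may depend on all of $z$. Thus every fixed schedule of potential outcomes has order one, as does every model with independent noise. Larger $K$ allows common shocks or a prior on parameters.

### 2.3. Conditional randomization tests: A review

A test is a measurable rejection probability $\psi(z,y)\in[0,1]$. It is *valid* if $\sum_zP(z)\psi(z,Y(z))\le\alpha$ for every schedule satisfying $H_0^{\mathcal F}$. Let $\beta^*$ be the supremum of the power against $Q$ over all valid tests.

Following Basse et al. (2019), a *conditional test* draws a biclique $(U,\mathcal Z)$ with $Z^{\rm obs}\in\mathcal Z$, possibly together with auxiliary variables. The law of this draw may depend on $Z^{\rm obs}$ in any way. The test then uses the outcomes only through $Y_U^{\rm obs}$, and has level $\alpha$ conditionally on the draw. Let $\beta^{\rm cond}\le\beta^*$ be the supremum of the power over such tests.

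Throughout, $0<\alpha\le1/2$, $0<\varepsilon\le1$ and $L=\log(K/\alpha)$. The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

## 3. Biclique tests from random lists

### 3.1. Main method and test validity

**Procedure 1.** Fix $m\ge1$ and a statistic $t(z,y_U)$.

1. Form a list $Z_1,\dots,Z_m$ containing $Z^{\rm obs}=Z_I$ in one of two ways.
   - (a) *Any design.* Draw $m-1$ independent assignments from $P$, and insert $Z^{\rm obs}$ at a uniform position.
   - (b) *Uniform designs.* Partition $\mathbb Z$ uniformly at random into groups of size $m$. List the group containing $Z^{\rm obs}$ in random order.
2. Set $U=\bigcap_jS(Z_j)$ and $T_j=t(Z_j,Y_U^{\rm obs})$.
3. Draw $\omega$ uniformly from $[0,1]$, and reject if
$$\mathrm{pval}=\frac{\#\{j:T_j>T_I\}+\omega\,\#\{j:T_j=T_I\}}{m}\le\alpha .$$

If $m$ does not divide $|\mathbb Z|$ in (b), we use fixed group sizes between $m$ and $2m$, or a single group when $|\mathbb Z|<m$. Steps 2 and 3 then use the actual length of the list.

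**Theorem 1.** *Under $H_0^{\mathcal F}$, Procedure 1 rejects with probability exactly $\alpha$ conditionally on the list, for every statistic.*

*Proof.* Given the list, $I$ is uniform. Under the null, $Y_U^{\rm obs}$ does not depend on $I$, so neither do $T_1,\dots,T_m$. Hence pval is uniform on $[0,1]$. ∎

### 3.2. Comparison to related work

Theorem 1 combines the framework of Basse et al. (2019) with the Monte Carlo argument of Dwass (1957). Version (b) is the test of Puelz et al. (2022) with a random decomposition and random tie-breaking. Those authors also subsample assignments, as a step before searching for bicliques. Our contribution is the power analysis.

For sharp nulls, most powerful permutation tests go back to Lehmann and Stein (1949), and Jöckel (1986) bounded the loss from using finitely many reference draws. Under interference, each further draw also removes focal units, so the data depend on the reference set. Yanagi and Sei (2022), extending Krieger et al. (2020), computed the power on one biclique with Gaussian outcomes, a constant effect and equicorrelated assignments.

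Other work avoids conditioning. Zhong (2024) compares assignments in pairs, and Han et al. (2024) impute the missing outcomes. Any finite-sample valid version of these tests has power at most $\beta^*$, so it is covered by our comparison. We use imputation only in the proofs.

## 4. Power for biclique-based randomization tests

Let $\lambda_i$ be a probability measure dominating all the laws $Q_{zk,i}$. The *likelihood statistic* $t(z,y_U)$ is the density of $Y_U$ under $Q_z$ with respect to $\bigotimes_{i\in U}\lambda_i$. For example, suppose that outcomes are independent, $N(\mu_0,\sigma^2)$ under exposure $\mathsf a$ and $N(\mu_0+\tau,\sigma^2)$ under exposure $\mathsf b$, with $\tau>0$ and $\mathcal F=\{\mathsf a,\mathsf b\}$. The statistic is then equivalent to $\sum_{i\in U}\mathbb 1\{f_i(z)=\mathsf b\}(y_i-\mu_0-\tau/2)$.

**Theorem 2.** *Consider any $\varepsilon$-dense experiment and any alternative of order $K$. The power $\phi_m$ of Procedure 1 with the likelihood statistic satisfies*

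$$\phi_m\ \ge\ \beta^*-C\Big(\frac1{\sqrt{\alpha m}}+m\varepsilon\log\frac K\alpha\Big).\tag{2}$$

*In particular, $m=\lceil1/(\alpha\eta^2)\rceil$ gives $\phi_m\ge\beta^*-C\eta$, with $\eta$ as in (1).*

The first error term is the cost of using few assignments, and the second is the cost of dropping units. Neither involves $N$, $|\mathbb Z|$ or the size of the effect. The test uses $O(mN)$ evaluations of exposures and $O(mNK)$ evaluations of densities. For uniform designs, averaging over version (b) shows that some fixed biclique decomposition satisfies (2).

The proof is in Appendix A, and can be summarized as follows. We imitate the best valid test on the biclique, filling in the discarded outcomes from assignments that explain the focal outcomes well. An entropy inequality shows that such assignments nearly agree about the discarded units. This alone gives an error $\sqrt{m\varepsilon L}$. To remove the square root, we show that the first-order errors cancel on averaging over which units were discarded.

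The next theorem shows that no other choice of bicliques improves the rate.

**Theorem 3.** *For every $\alpha$, $\varepsilon$ and $K$, there are an $\varepsilon$-dense experiment with a uniform design and an alternative of order $K$ such that $\beta^{\rm cond}\le\beta^*-c\eta$. Consequently,*

$$c\,\eta\ \le\ \sup\,(\beta^*-\beta^{\rm cond})\ \le\ C\,\eta,$$

*where the supremum is over all $\varepsilon$-dense experiments and all alternatives of order $K$.*

The proof is in Appendix B. In particular, the worst-case loss from conditioning tends to zero if and only if $\varepsilon\log(K/\alpha)/\alpha\to0$.

A sparser experiment can first be split into cells of assignments, each with a set of units that is $\varepsilon$-dense under the conditional design. Theorems 1 and 2 then apply within each cell. The benchmark becomes the best test that is valid given the cell and uses those units.

## 5. Extension to composite alternatives

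A single biclique test can match a given competitor against many alternatives at once.

**Theorem 4.** *In an $\varepsilon$-dense experiment, let $Q^1,\dots,Q^K$ have order one, and let $\psi$ be any valid test. Take $m=\lceil1/(\alpha\eta^2)\rceil$. There is a distribution on statistics such that Procedure 1, with a statistic drawn independently from it, has power at least that of $\psi$ minus $C\eta$ against every $Q^k$.*

*Proof.* For a probability vector $\pi$, the mixture $\sum_k\pi_kQ^k$ has order $K$. Let $d(\pi)\in[-1,1]^K$ list the powers of its likelihood test against $Q^1,\dots,Q^K$, minus those of $\psi$. Theorem 2 gives $\pi\cdot d(\pi)\ge-C\eta$ for all $\pi$. By the separating hyperplane theorem, the closed convex hull of the vectors $d(\pi)$ meets $[-C\eta,\infty)^K$. Some finite convex combination therefore lies in $[-2C\eta,\infty)^K$. ∎

## 6. Concluding remarks

Random lists of length about $1/(\alpha\eta^2)$ minimize the worst-case loss from conditioning, up to a constant factor. We have not optimized the constants, so (2) describes rates and is not a practical power calculation. The guarantee concerns likelihood statistics, and does not cover an arbitrary statistic chosen in advance. The experiment in Theorem 3 is built to be difficult, and structured designs may allow a smaller loss. Intersection hypotheses with several exposure classes of comparable probability remain to be studied.

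## Appendix A. Proof of Theorem 2

### A.1. Reductions and notation

*Tests.* We may assume that $\psi(z,y)$ depends on $y$ only through $y_{S(z)}$. The null leaves the other coordinates free, separately for each $z$. Integrating them out under their conditional $Q_z$-law therefore preserves validity and power. Validity now reads

$$\sum_zP(z)\psi(z,y)\le\alpha\quad\text{for all }y.\tag{3}$$

*Outcomes.* Given the list and $Y_U=y$, let $\psi_j$ be the rejection probability of Procedure 1 when $I=j$. Then $\sum_j\psi_j=\alpha m$, and this mass is placed on the largest likelihoods. This maximizes power under the constraint, so coarsening the outcomes cannot increase $\phi_m$.

Next take increasing finite partitions of each coordinate that generate the Borel sets, and discard $\lambda_i$-null cells. Average a valid test over the product cells under $\bigotimes_i\lambda_i$. The result satisfies (3) and depends only on $y_{S(z)}$. By martingale convergence, its power tends to that of the original test. Hence it suffices to prove (2) when each outcome takes finitely many values.

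*The list.* In version (b), condition on the size of the observed group and rename it $m$. If $|\mathbb Z|<m$, first replace each assignment by $\lceil m/|\mathbb Z|\rceil$ copies, which leaves the single-group test unchanged. These steps affect only $C$. The list is now a sample of size $m$ from $P$, with or without replacement. In both cases it is exchangeable and satisfies:

**(S)** Given $Z_1,\dots,Z_s$, for any $\chi:\mathbb Z\to[0,1]$, the sum $\sum_{j>s}\chi(Z_j)$ has mean and variance at most $m\sum_zP(z)\chi(z)$.

For sampling without replacement from $H\ge m$ items, this follows from $(m-s)/(H-s)\le m/H$ and the nonpositive covariances.

*Notation.* A *state* is a pair $x=(z,k)$, with *label* $k$ and $S(x)=S(z)$. For a set of units $T$, let $q_{x,T}$ be the product mass function of the outcomes in $T\cap S(x)$. Put

$$q_{z,T}=\sum_k\pi_{zk}q_{(z,k),T},\qquad \pi_{z,T}(k\mid y)=\pi_{zk}q_{(z,k),T}(y)/q_{z,T}(y).$$

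Conditional laws on null events are chosen arbitrarily.

Let $h(p,p')=1-\sum\sqrt{pp'}$ be the squared Hellinger distance. It is jointly convex, and

$$h(p,p')\le2h(p,p'')+2h(p',p''),\qquad 2h\le\mathrm{KL},\qquad \mathrm{TV}\le\sqrt{2h}.\tag{4}$$

Write $h_T(x,x')$ for this distance between the laws of two states on $T\cap S(x)\cap S(x')$. It equals $1-\prod_iA_i$ over these units, where $A_i=\sum\sqrt{q_{x,i}q_{x',i}}$.

Define $\langle t\rangle=\min(t,2)-1$. For $s\ge0$ we have $(s^2-2)_+\le2(s-1)^2$ and $\langle s^2\rangle^2\le6(s-1)^2$. Together with the identity $p'-p=p\langle p'/p\rangle+(p'-2p)_+$, these give

$$0\le-\mathbb E_p\langle p'/p\rangle=\sum(p'-2p)_+\le4h(p,p'),\qquad \mathbb E_p\langle p'/p\rangle^2\le12h(p,p').\tag{5}$$

A random set of units $B$ is *$\delta$-sparse* if $\Pr(i\in B)\le\delta$ for all $i$. Suppose that the coordinates of $Y$ are independent given a variable $X$ with at most $n$ values. Then mutual information satisfies

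$$\mathbb E_B\,\mathsf I(X;Y_B\mid Y_{B^c})\le\mathbb E_B\sum_{i\in B}\mathsf I(X;Y_i\mid Y_{<i})\le\delta\,\mathsf I(X;Y)\le\delta\log n.\tag{6}$$

The first step uses the chain rule, conditional independence, and the fact that conditioning reduces entropy. This is the usual argument for Shearer's inequality (Chung et al., 1986).

### A.2. Two lemmas on discarding units

An *overlap* on a set of units $U$ consists of a $\sigma$-finite measure space $(\Omega,\nu)$, a map $y$ from $\Omega$ to outcome vectors on $U$, and functions $\tau_z:\Omega\to[0,1]$. We require that the image of $\tau_z\nu$ under $y_{U\cap S(z)}$ be at most $q_{z,U}$, for every $z$. Informally, the assignments with large $\tau_z$ at a point all explain the same outcomes on $U$.

Let $Z,Z'$ be independent draws from $P$. Put $\bar\tau=\mathbb E\tau_Z$ and $\tau_{(z,k)}=\tau_z\pi_{z,U}(k\mid y)$. The image of $\tau_{(z,k)}\nu$ is then at most $\pi_{zk}q_{(z,k),U}$. For $T$ disjoint from $U$, put

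$$\bar h_T(z,z')=\sum_{k,k'}\pi_{z,U}(k\mid y)\,\pi_{z',U}(k'\mid y)\,h_T\big((z,k),(z',k')\big).$$

**Lemma 1.** *Let $\varepsilon\le\alpha/4$ and let $B$ be $\delta$-sparse. For each value of $B$, take any overlap on $B^c$. Then*

$$\mathbb E_B\int\frac{\mathbb E[\tau_Z\tau_{Z'}\bar h_B(Z,Z')]}{\max(\alpha,\bar\tau)}\,d\nu\le48\,\delta L.$$

*Proof.* Let $n=\lfloor1/\alpha\rfloor+2\le\alpha^{-2}$. Draw $z_1,\dots,z_n$ from $P$, independently of each other and of $B$, and let $V=\bigcap_jS(z_j)$. Given these draws, choose $X=(j,k)$ with probability $\pi_{z_jk}/n$, and then $Y\sim q_{(z_j,k),V}$. Let $\iota=\mathsf I(X;Y_{B\cap V}\mid Y_{V\setminus B})$. By (6), $\mathbb E\iota\le\delta\log(nK)\le2\delta L$.

Let $R_y$ be the law of $Y_{B\cap V}$ given $Y_{V\setminus B}=y_{V\setminus B}$. Then $\iota$ is the expected KL divergence from $q_{(z_j,k),B\cap V}$ to $R_Y$. The overlap property and (4) give

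$$n\iota\ \ge\ 2\int\sum_{j,k}\tau_{(z_j,k)}\,h\big(q_{(z_j,k),B\cap V},R_y\big)\,d\nu\ \ge\ \frac12\int\frac{\sum_{j\ne l}\tau_{z_j}\tau_{z_l}\bar h_{B\cap V}(z_j,z_l)}{\sum_j\tau_{z_j}}\,d\nu .$$

By symmetry,

$$(n-1)\,\mathbb E\int\frac{\tau_{z_1}\tau_{z_2}\bar h_{B\cap V}(z_1,z_2)}{\sum_j\tau_{z_j}}\,d\nu\le4\delta L.\tag{7}$$

Fix $B$, $z_1$, $z_2$ and a point of $\Omega$. By Markov's inequality, the event $\mathcal E=\{\sum_{j\ge3}\tau_{z_j}\le4\bar\tau/\alpha\}$ has probability at least $3/4$. On $\mathcal E$, the denominator in (7) is at most $6\max(\alpha,\bar\tau)/\alpha$.

Each unit $i$ in $T=B\cap S(z_1)\cap S(z_2)$ satisfies $\Pr(\mathcal E,\ i\in V)\ge3/4-\varepsilon/\alpha\ge1/2$. For any pair of labels,

$$h_B=\sum_{i\in T}(1-A_i)\prod_{i'\in T,\,i'<i}A_{i'},$$

and $h_{B\cap V}$ is at least the sum of the terms with $i\in V$. Hence $\mathbb E[\mathbb 1_{\mathcal E}\bar h_{B\cap V}]\ge\bar h_B/2$. Substitute these bounds in (7), and use $(n-1)\alpha\ge1$. ∎

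Let $\beta^*(U)$ be the best power among valid tests that use only outcomes in $U$.

**Lemma 2.** *If $\varepsilon\le\alpha/4$ and $B$ is $\delta$-sparse, then $\mathbb E\beta^*(B^c)\ge\beta^*-C\sqrt{\delta L}$.*

*Proof.* Fix $B$ and put $U=B^c$. Linear programming duality for (3) gives a finite measure $\nu$ on outcome vectors on $U$ with

$$1-\beta^*(U)=\sum_zP(z)\sum\min(q_{z,U},\nu_z)-\alpha\sum_y\nu(y),$$

where $\nu_z$ is the marginal of $\nu$ on $U\cap S(z)$. Set $\tau_z=\min(1,q_{z,U}/\nu_z)$, and then delete the points where $\bar\tau<\alpha$. We obtain an overlap with $\bar\tau\ge\alpha$ and

$$1-\beta^*(U)\le\int(\bar\tau-\alpha)\,d\nu.\tag{8}$$

*1. A common law for the discarded units.* Fix a point $y$. Let $X,X'$ be independent states with law $\Pi(z,k)=P(z)\tau_{(z,k)}/\bar\tau$. Each unit is non-imputable with $\Pi$-probability at most $\varepsilon/\alpha\le1/4$. Put $\gamma(x)=\mathbb E h_B(x,X')$ and $\bar\gamma=\mathbb E\gamma(X)$. We claim that some product law $R_y$ on all of $B$ satisfies

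$$\mathbb E\,h_B(X,R_y)\le64\bar\gamma,\tag{9}$$

where the distance is taken on $B\cap S(X)$.

We may assume $\bar\gamma<1/64$. Call $x$ *central* if $\gamma(x)\le1/16$. Noncentral states have mass at most $16\bar\gamma\le1/4$. Let $d(x,x')=\sum_{i\in B}h_{\{i\}}(x,x')$, so that $\frac12\min(1,d)\le h_B\le d$. For central $x$, this gives $\Pr\{d(x,X')>1\}\le1/8$.

Take central $x,x'$ and a unit $i\in B$ imputable under both. The states $x''$ with $i\in S(x'')$, $d(x,x'')\le1$ and $d(x',x'')\le1$ have mass at least $1/2$. Apply the first inequality of (4) to unit $i$, average over these states, and sum over $i$. This yields

$$d(x,x')\le8\{\gamma(x)+\gamma(x')\}.$$

For each $i\in B$, the central states under which $i$ is imputable have mass at least $1/2$. Among them choose $x_i$ minimizing $\mathbb E[h_{\{i\}}(X,x_i);X\text{ central}]$, and let $R_y=\bigotimes_{i\in B}q_{x_i,i}$. Then

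$$\mathbb E[h_B(X,R_y);X\text{ central}]\le2\,\mathbb E[d(X,X');X,X'\text{ central}]\le32\bar\gamma .$$

Adding the mass of the noncentral states proves (9).

*2. Comparison with an optimal test.* Let $\psi$ attain $\beta^*$, and put $\tilde\psi_z(y)=\sum_{y'}R_y(y')\psi(z,y,y')$. By (3), $\mathbb E\tilde\psi_Z\le\alpha$. Therefore

$$\bar\tau-\alpha\le\sum_{z,k}P(z)\,\tau_{(z,k)}(1-\tilde\psi_z).$$

In the term for $x=(z,k)$, replace $R_y$ by $q_{x,B}$. This changes $\tilde\psi_z$ by at most $\sqrt{2h_B(x,R_y)}$. After the replacement, the right side integrates to at most $1-\beta^*$, by the overlap property. Since $\int\bar\tau\,d\nu\le1$, the Cauchy–Schwarz inequality with (8) and (9) gives

$$\beta^*-\beta^*(U)\le\Big(128\int\frac{\mathbb E[\tau_Z\tau_{Z'}\bar h_B(Z,Z')]}{\bar\tau}\,d\nu\Big)^{1/2}.$$

Average over $B$ and apply Lemma 1. ∎

### A.3. Main argument

Inequality (2) is trivial if $\alpha m\le16$ or $m\varepsilon\ge1$. Otherwise put

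$$\delta=m\varepsilon,\qquad g=\lceil\sqrt{m/\alpha}\,\rceil,\qquad r=\alpha g/2 .$$

Then $\varepsilon\le\alpha/4$, $g\le m/2$ and $r\ge2$. Call $Z_1,\dots,Z_g$ the *anchors*. Sums over $l$ run from $1$ to $g$, and we abbreviate $Z_j$ to $j$ in subscripts.

Let $V_0=\bigcap_lS(Z_l)$. Choose a valid test $\psi$ attaining $\beta^*(V_0)$, as a function of the anchors only. The complement of $V_0$ is $g\varepsilon$-sparse, so Lemma 2 gives

$$\mathbb E\beta^*(V_0)\ge\beta^*-C\sqrt{g\varepsilon L}.\tag{10}$$

For outcomes $y$ on $U$ and $u>0$, let $\mathcal T=\{j\le m:q_{j,U}(y)>u\}$. Since the test rejects the largest likelihoods first,

$$1-\phi_m=\mathbb E\sum_y\int_0^\infty\Big(\frac{|\mathcal T|}m-\alpha\Big)_+du,\qquad\text{and}\qquad\sum_y\int_0^\infty\mathbb 1\{j\in\mathcal T\}\,du=1.\tag{11}$$

Given the unordered list, the number of anchors in $\mathcal T$ is hypergeometric. If $|\mathcal T|>\alpha m$, Chebyshev's inequality shows that this number is below $r$ with probability at most $4/(\alpha g)$. Points $(y,u)$ with fewer than $r$ anchors in $\mathcal T$ therefore contribute at most $4/(\alpha g)$ to $1-\phi_m$.

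For a set of units $W$, define

$$\tau_j^W(y,u)=\min\Big\{1,\frac{q_{j,W}(y)^2}{u^2}\Big\},\qquad\theta_l^W=\frac{\tau_l^W}{\max(r,\sum_{l'}\tau_{l'}^W)}.$$

Then $\int_0^\infty\tau_j^W\,du=2q_{j,W}$ and $\sum_l\theta_l^W\le1$. Moreover, $\sum_l\theta^U_l=1$ whenever $\mathcal T$ contains at least $r$ anchors.

For outcomes $y'$ on $V_0\setminus U$, put $D(y,y')=m^{-1}\sum_{j>g}\psi(Z_j,y,y')-\alpha$. Then

$$\frac{|\mathcal T|}m-\alpha\le\frac{\#\{l\le g:l\in\mathcal T\}}m+D_+(y,y')+\frac1m\sum_{j>g,\ j\in\mathcal T}\{1-\psi(Z_j,y,y')\}.\tag{12}$$

Let $q_l(\cdot\mid y)$ denote conditional laws given $Y_U=y$ under $Q_{Z_l}$. At the remaining points, average (12) over $(l,y')$ with weights $\theta_l^U(y,u)\,q_l(y'\mid y)$. The three terms on the right are nonnegative, so we may integrate them over all $(y,u)$.

The first term contributes at most $g/m$. Given the anchors, (S) and (3) show that $D$ has nonpositive mean and variance at most $\alpha/m$ at each fixed outcome vector on $V_0$. The second term therefore contributes at most

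$$\frac2r\sum_l\mathbb E\sum q_{l,V_0}D_+\le\frac{2g}r\sqrt{\frac\alpha m}=\frac4{\sqrt{\alpha m}} .$$

For the third term, write $Z_0$ for $Z_{g+1}$, and put $V=V_0\cap S(Z_0)$ and $B=V\setminus U$. Given $Z_0,\dots,Z_g$, the set $B$ is $\delta$-sparse by (S). Given the list, draw $Y\sim q_{0,V}$. Let $\bar\psi=1-\psi(Z_0,\cdot)$, which is a function of the outcomes on $V$. For $W\in\{U,V\}$, put

$$w_l^W=\int_0^1\theta_l^W\big(Y,\,v\,q_{0,W}(Y)\big)\,dv,\qquad\text{so that}\quad\sum_lw_l^W\le1 .$$

By exchangeability, the third term contributes

$$\frac{m-g}m\,\mathbb E\sum_lw_l^U\sum_{y'}q_l(y'\mid Y_U)\,\bar\psi(Y_U,y')\ \le\ \frac{m-g}m\{\mathbb E\bar\psi(Y)+\Delta\},$$

where $y'$ now ranges over outcomes on $B$, and

$$\Delta=\mathbb E\sum_lw_l^U\sum_{y'}\{q_l(y'\mid Y_U)-q_0(y'\mid Y_U)\}\,\bar\psi(Y_U,y').$$

By (S), $\frac{m-g}m\mathbb E\bar\psi(Y)\le1-\mathbb E\beta^*(V_0)$. Lemma 3 below shows that $\Delta\le C\delta L$. With (10), we conclude that

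$$\beta^*-\phi_m\le\frac4{\alpha g}+\frac gm+\frac4{\sqrt{\alpha m}}+C\sqrt{g\varepsilon L}+C\delta L.$$

Both $1/(\alpha g)$ and $g/m$ are at most $2/\sqrt{\alpha m}$, and $2\sqrt{g\varepsilon L}\le g/m+\delta L$. This proves (2). ∎

### A.4. Cancellation of the first-order error

We use the generalized Hölder inequality of Finner (1992). Let $\mu$ be a product probability measure, and let each $G_B\ge0$ depend only on the coordinates in $B$. If $a_B\ge0$ and $\sum_{B\ni i}a_B\le1$ for every $i$, then

$$\mathbb E_\mu\prod_BG_B^{a_B}\le\prod_B(\mathbb E_\mu G_B)^{a_B}.$$

**Lemma 3.** $\Delta\le C\delta L$.

*Proof.* *1. Second-order terms.* We have $\tau_0^W=1$ for $u\le q_{0,W}$. Also, $\max\{(g+1)\alpha,\sum_{j=0}^g\tau^W_j\}\le4\max(r,\sum_l\tau_l^W)$. Hence

$$q_{0,W}\,w_l^W\le4\int_0^\infty\frac{\tau_0^W\tau_l^W}{\max\{(g+1)\alpha,\ \sum_{j=0}^g\tau_j^W\}}\,du.\tag{13}$$

Given $Z_0,\dots,Z_g$, consider the uniform design on the indices $0,\dots,g$, with unit set $V$. All its units are always imputable. The functions $\tau_j^U$ form an overlap on $V\setminus B$, with $\nu$ equal to counting measure in $y$ times $du/2$. By exchangeability, we may average the role of index $0$ over all $g+1$ indices. Lemma 1 and (13) then give

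$$M:=\mathbb E\sum_lw_l^U\,\bar h_B(Z_0,Z_l)\le C\delta L.$$

Put $\rho_l=q_l(Y_B\mid Y_U)/q_0(Y_B\mid Y_U)$ and $\xi_l=\langle\rho_l\rangle$. By convexity, the distance $h$ between these two conditional laws is at most $\bar h_B(Z_0,Z_l)$. Since $w_l^U$ does not depend on $Y_B$, (5) gives

$$\Delta\le4M+\mathbb E\sum_lw_l^U\,\bar\psi(Y)\,\xi_l,\qquad\mathbb E\sum_lw_l^U\xi_l^2\le12M.\tag{14}$$

*2. Weights that do not depend on $B$.* Fix $v\in(0,1)$, and put $x_l=q_{l,U}(Y)/\{v\,q_{0,U}(Y)\}$. Let

$$s_l=\min(1,x_l)/\sqrt r,\qquad s'_l=\min(1,\rho_lx_l)/\sqrt r .$$

Then $|s_l-s_l'|\le|\xi_l|\max(s_l,s'_l)$. The integrands $\theta_l,\theta'_l$ of $w_l^U,w_l^V$ satisfy $\sqrt\theta=s/\max(1,\|s\|)$ and $\sqrt{\theta'}=s'/\max(1,\|s'\|)$, in the Euclidean norm. Thus

$$\|\sqrt\theta-\sqrt{\theta'}\|^2\le\frac{4\|s-s'\|^2}{\max(1,\|s\|,\|s'\|)^2}\le4\sum_l(\theta_l+\theta_l')\xi_l^2 .$$

By Cauchy–Schwarz, $\sum_l|\theta_l-\theta_l'||\xi_l|\le3\sum_l(\theta_l+\theta'_l)\xi_l^2$. Integrating over $v$ and using (14), we get

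$$\Delta\le40M+\mathbb E\sum_lw_l^V\{\bar\psi(Y)\xi_l+3\xi_l^2\}.\tag{15}$$

*3. Reduction to product laws.* Given the list and $Y$, draw labels $k_j\sim\pi_{j,V}(\cdot\mid Y)$ independently for $0\le j\le g$. Terms with $w_l^V=0$ can be ignored. For the others, Bayes' rule gives $\rho_l=\rho'_l\gamma_l/\gamma_0$, where

$$\rho_l'=\frac{q_{(l,k_l),B}(Y)}{q_{(0,k_0),B}(Y)},\qquad\gamma_j=\frac{\pi_{j,U}(k_j\mid Y)}{\pi_{j,V}(k_j\mid Y)} .$$

For an absolute constant $C_1$,

$$\bar\psi\xi_l+3\xi_l^2\le\bar\psi\{\langle\rho'_l\rangle+\langle\gamma_l\rangle-\langle\gamma_0\rangle\}+C_1\{\langle\rho'_l\rangle^2+\langle\gamma_l\rangle^2+\langle\gamma_0\rangle^2\}.$$

This follows from Taylor's theorem when all three ratios are within $1/10$ of one, and from $|\langle\cdot\rangle|\le1$ otherwise.

Let $e_j=h\big(\pi_{j,V}(\cdot\mid Y),\pi_{j,U}(\cdot\mid Y)\big)$. By (5), the terms involving $\gamma_0$ and $\gamma_l$ have conditional mean at most $C(e_0+e_l)$. By (4), and by (6) applied to the label $k_0$, we have $\mathbb Ee_0\le\delta\log K$. The right side of (13) is symmetric in $0$ and $l$. Exchanging these indices gives

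$$\mathbb E\sum_lw_l^Ve_l\le4\,\mathbb E\sum_y e_0\int_0^\infty\tau_0^V\,du=8\,\mathbb Ee_0 .$$

So these terms contribute at most $C\delta L$ to (15).

Now condition on $Z_0,\dots,Z_g$. The set $B$ is independent of $Y$ and the labels, and neither $w_l^V$ nor $\bar\psi$ depends on $B$. Therefore

$$\Delta\le C\delta L+\delta\,\mathbb E\sum_lw_l^VF_l,\qquad F_l=\frac1\delta\max_{b\in\{0,1\}}\mathbb E_B\{b\langle\rho_l'\rangle+C_1\langle\rho_l'\rangle^2\}.\tag{16}$$

*4. Averaging over $B$.* Fix $l$, $b$ and the two labels. Let $p,p'$ be the corresponding product laws on $V$, and put $A_T=\sum\sqrt{p_Tp'_T}$. We may assume $A_V>0$, since otherwise these labels do not contribute. Then $\mu=\sqrt{pp'}/A_V$ is a product law.

Put $\zeta_B=b\langle\rho_l'\rangle+C_1\langle\rho_l'\rangle^2$ and $s=\sqrt{\rho_l'}$. For $0<c_0\le1/(1+C_1)$, the inequality $e^t\le1+t+t^2$ on $[-1,1]$ gives

$$s\,(e^{c_0\zeta_B}-1)\le c_0\{b\langle s^2\rangle+C(s-1)^2\}.$$

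Take expectations under $p$ and use (5). We obtain $\mathbb E_\mu e^{c_0\zeta_B}\le1+Cc_0(1-A_B)/A_B$. We also have $\mathbb E_\mu e^{c_0\zeta_B}\le e^{Cc_0}$. Use the first bound when $A_B\ge1/2$ and the second otherwise. For a small absolute $c_0$, both cases give $\mathbb E_\mu e^{c_0\zeta_B}\le1/A_B$.

Finner's inequality with exponents $\Pr(B)/\delta$ now yields

$$\log\mathbb E_\mu\exp\Big(\frac{c_0}\delta\mathbb E_B\zeta_B\Big)\le\frac1\delta\,\mathbb E_B\sum_{i\in B}\log\frac1{A_i}\le\log\frac1{A_V}.$$

Summing over the two values of $b$, we get $\sum_y\sqrt{pp'}\,e^{c_0F_l}\le2$.

Finally, $q_{0,V}w_l^V\le r^{-1}\min(q_{0,V},2q_{l,V})\le(2/r)\sqrt{q_{0,V}q_{l,V}}$. Bounding each posterior probability by its square root gives

$$q_{0,V}\,w_l^V\,\pi_{0,V}(k_0\mid y)\,\pi_{l,V}(k_l\mid y)\le\frac2r\sqrt{\pi_{0k_0}\pi_{lk_l}}\,\sqrt{pp'} .$$

Since $\sum_k\sqrt{\pi_{jk}}\le\sqrt K$, it follows that $\mathbb E\sum_lw_l^Ve^{c_0F_l}\le4gK/r=8e^L$. The inequality $t\le L+e^{t-L}$ then gives $c_0\,\mathbb E\sum_lw_l^VF_l\le L+8$. Substitute this in (16), and use $L\ge\log2$. ∎

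## Appendix B. Proof of Theorem 3

Notation in this appendix is independent of Appendix A. An example for a smaller $\varepsilon$ is also an example for a larger one. We may therefore assume that $\varepsilon$ is rational and that $\eta=(\varepsilon L/\alpha)^{1/3}$ is below a small absolute constant.

### B.1. The experiment

Let $G_0=\lfloor1/(2\alpha)\rfloor$. Put $(G,F)=(G_0,1)$ if $K\le1/\alpha$, and $(G,F)=(1,K)$ otherwise. Let $\Gamma=GF$ and $b=\alpha G\le1/2$. Then $cL\le1+\log\Gamma\le1+L$.

The design is uniform on $H$ assignments, split into $G$ classes of equal size. Here $H$ is large and $\varepsilon H$ is an integer. A *state* is a pair $(z,k)$ with $k\in\{1,\dots,F\}$. A *cell* is the set of states with a given class and a given $k$, so there are $\Gamma$ cells.

We give weights $\lambda(E)$ to two kinds of sets $E$ of states, keeping the kinds distinct:

- Each cell has weight $\log\Gamma$.
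- Each set of states, regarded as a *sieve*, has weight $1/b$ times its probability when states are included independently with probability $1-b$.

There is one unit for each pair $(E,M)$, where $M$ is a set of $\varepsilon H$ assignments. The exposure mapping makes this unit imputable exactly when $z\notin M$. The experiment is $\varepsilon$-dense. There are at least $H$ units, so the assignments can be taken to be distinct binary vectors.

Under $Q_z$, draw $k$ uniformly. An imputable unit $(E,M)$ has outcome zero if $(z,k)\in E$. Otherwise its outcome is an independent Poisson count with mean $\lambda(E)/\binom{H-1}{\varepsilon H}$. Non-imputable outcomes are zero. This alternative has order $F\le K$.

### B.2. An upper bound for every conditional test

Fix a conditioning event with $n$ assignments and conditional design $P_*$. We may enlarge the focal set to all units imputable under these assignments. The Poisson means of the focal units attached to $E$ then sum to $s\lambda(E)$, where

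$$s=\binom{H-n}{\varepsilon H}\Big/\binom{H-1}{\varepsilon H}\le(1-\varepsilon)^{n-1}.$$

Let $R$ be the law under which all focal units have these independent Poisson counts. Call a state *alive* if it belongs to no set $E$ with a positive count, and let $A_z$ be the number of alive states $(z,k)$. Every state is alive with the same $R$-probability $\kappa=\Gamma^{-s}e^{-s(1-b)/b}$. The focal outcomes under $Q_z$ have density $A_z/(F\kappa)$ with respect to $R$. Hence the conditional power is at most

$$\frac1{F\kappa}\,\mathbb E_R\sum_{t\ge1}\min\big(\alpha,\ P_*\{z:A_z\ge t\}\big),\tag{17}$$

with equality for the test that rejects the largest values of $A_z$ first.

Let $J$ be the total count on sieves, and let $W$ be the number of cells with zero count. Under $Q_z$, these are independent, with $J\sim\mathrm{Poisson}(s)$ and $W-1\sim\mathrm{Bin}(\Gamma-1,\Gamma^{-s})$. Under $R$, given $(J,W)$, every $A_z$ has the same law $\Lambda$. It is $\mathrm{Bernoulli}(b^JW/G)$ if $F=1$, and $\mathrm{Bin}(W,b^J)$ if $G=1$. For $W\ge1$, define

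$$v(J,W)=\frac{\sum_{t\ge1}\min\{\alpha,\Lambda[t,\infty)\}}{\sum_{t\ge1}\Lambda[t,\infty)},\qquad\beta(s)=\mathbb E_{Q_z}v(J,W).$$

Apply Jensen's inequality in (17) given $(J,W)$. On the event $J=W=1$, the set $\mathcal A=\{z:A_z=1\}$ has expected mass exactly $\alpha$, so the Jensen gap is $\frac12\mathbb E|P_*(\mathcal A)-\alpha|$. Thus the conditional power is at most

$$\beta(s)-Q_z(J=W=1)\,\frac{\mathbb E_R\big[\,|P_*(\mathcal A)-\alpha|\ \big|\ J=W=1\big]}{2\alpha}.\tag{18}$$

*1. The cost of few assignments.* Given $J=W=1$, the set $\mathcal A$ is generated by choosing one of $G_0$ classes uniformly and keeping each member independently with probability $b_0=\alpha G_0\in[1/4,1/2]$. When $F>1$, this description holds after first giving the assignments independent uniform classes, on which we condition.

Suppose the chosen class has $P_*$-mass $a$, carried by $n'$ assignments. If $b_0a\le\alpha/2$, the mean absolute deviation from $\alpha$ is at least $\alpha/2$. Otherwise, symmetrization and Khintchine's inequality bound it below by

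$$c\Big(\sum_{z\in\text{class}}P_*(z)^2\Big)^{1/2}\ge\frac{ca}{\sqrt{n'}}\ge\frac{c\alpha}{\sqrt{n'}}.$$

In both cases it is at least $c\alpha(1+n')^{-1/2}$. The average of $n'$ is at most $n/G_0\le4\alpha n$. By convexity, the fraction in (18) is at least $c(1+\alpha n)^{-1/2}$.

*2. The cost of few units.* The function $v$ is nondecreasing in $J$ and nonincreasing in $W$. For $F=1$, this is clear from its formula. For $G=1$, it is the best level-$\alpha$ power for testing $\mathrm{Bin}(W,b^J)$ against $1+\mathrm{Bin}(W-1,b^J)$. Adding a trial, or turning failures into successes at random, cannot increase that power. Also,

$$v(1,1)=1,\qquad v(0,1)=b\le\tfrac12,\qquad v(1,2)\le\tfrac{1+\alpha}2\le\tfrac34 .$$

Under $Q_z$, couple the counts at intensities $1$ and $s$ by keeping each counted event with probability $s$. This thinning cannot increase $v$. At intensity one, the event $J=W=1$ has probability at least $e^{-2}$. It persists after thinning with conditional probability

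$$p=s\Big(\frac{1-\Gamma^{-s}}{1-\Gamma^{-1}}\Big)^{\Gamma-1}\le s\,e^{-(\Gamma^{1-s}-1)}\le e^{-(1-s)(1+\log\Gamma)},$$

where $p=s$ if $\Gamma=1$. Hence $\beta(1)-\beta(s)\ge e^{-2}(1-p)/4$, and at intensity $s$ we have $Q_z(J=W=1)\ge e^{-2}p$. Moreover, $1-p\ge c\min\{1,(n-1)\varepsilon L\}$.

By (18), the conditional power falls short of $\beta(1)$ by at least

$$c\Big\{1-p+\frac p{\sqrt{1+\alpha n}}\Big\}\ \ge\ c\max\Big\{\frac1{\sqrt{1+\alpha n}},\ \min\{1,(n-1)\varepsilon L\}\Big\}\ \ge\ c\eta .$$

For the last step, use the first entry of the maximum if $\alpha n\le\eta^{-2}$, and the second otherwise. The conditioning event was arbitrary, so

$$\beta^{\rm cond}\le\beta(1)-c\eta.\tag{19}$$

### B.3. A better valid test

For outcomes $y$ on a set of units $T$, let $\Sigma(y_T)$ be the family of sets $E$ for which some unit $(E,M)\in T$ has a nonzero outcome. This summary determines all the $A_z$. Let $\psi^\circ(z,\Sigma)$ reject the largest values of $A_z$ first, with $\sum_zP(z)\psi^\circ(z,\Sigma)=\alpha$ for each fixed $\Sigma$.

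The power of $\psi^\circ(z,\Sigma(y_{S(z)}))$ is given by (17) with $s=1$ and $P_*=P$. Under $R$, given $J$ and the cells with zero count, the $A_z$ are independent. Their empirical tail frequencies have means $\Lambda[t,\infty)$. By the law of large numbers, this power tends to $\beta(1)$ as $H\to\infty$.

To make the test valid, put $\gamma=\alpha\eta^{3/2}$ and

$$e(z,y)=P\{z':\Sigma(y_{S(z)\cap S(z')})\ne\Sigma(y_{S(z)})\},\qquad\psi'(z,y)=\psi^\circ\big(z,\Sigma(y_{S(z)})\big)\,\mathbb 1\{e(z,y)\le\gamma\}.$$

Both depend only on $z$ and $y_{S(z)}$. We bound the size by counting pairs, as in Barber et al. (2021) and Zhong (2024).

Fix $y$, and let $a=\sum_zP(z)\psi'(z,y)$. Expand $a^2$ as a sum over pairs $(z,z')$. Pairs with equal summaries contribute at most $a\alpha$. If the two summaries differ, at least one of them differs from the summary on $S(z)\cap S(z')$. Such pairs contribute at most $2a\gamma$. Thus $a\le\alpha+2\gamma$, and $\alpha\psi'/(\alpha+2\gamma)$ is valid.

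Under $Q_z$, restricting to $S(z)\cap S(z')$ with $z'\ne z$ deletes each counted event independently with probability $\varepsilon'=\varepsilon H/(H-1)\le2\varepsilon$. The summary changes only if a sieve event is deleted, or if a cell with positive count loses all its events. Hence

$$\mathbb E\,e\le\varepsilon'+\Gamma\big(\Gamma^{-(1-\varepsilon')}-\Gamma^{-1}\big)\le C\varepsilon L=C\alpha\eta^3 .$$

By Markov's inequality, $\Pr(e>\gamma)\le C\eta^{3/2}$. For large $H$, we obtain $\beta^*\ge\beta(1)-C\eta^{3/2}$. Since $\eta$ is small, (19) gives $\beta^*-\beta^{\rm cond}\ge c\eta$. The upper bound in Theorem 3 follows from Theorems 1 and 2. ∎
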